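# Centralizers of arbitrary irreducible subgroups of simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebeck and Thomas classified the finite groups that centralize a connected irreducible subgroup of a simple algebraic group. We drop the connectedness hypothesis. For every simple adjoint group, in every characteristic, we find the largest order of the centralizer of an irreducible subgroup. We classify the groups that arise in $G_2$ and $F_4$, and those of order divisible by 5 in $E_8$. The only insoluble centralizers are $Alt_5$, $Sym_5$ and $Sym_6$.

## 1 Introduction

Let $G$ be a semisimple algebraic group over an algebraically closed field of characteristic $p\ge0$. A subgroup is *irreducible*, in the sense of Serre [Se], when no proper parabolic subgroup contains it. We call a subgroup $F$ *admissible* if $C_G(F)$ is irreducible. Thus the admissible subgroups are the subgroups of centralizers of irreducible subgroups. They are finite, of order prime to $p$.

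For simple $G$, Liebeck and Thomas [LT] classified the subgroups $F$ satisfying the stronger condition that $C_G(F)^0$ is irreducible. In the exceptional groups the largest of these is $Sym_5<E_8$. Without connectedness, the best general result we know of is Liebeck's bound [L]: if $G$ has rank $r$ and $H$ is irreducible, then $|C_G(H)|<c^r|Z(G)|$, where $c\le197$, and $c=16$ if all factors are classical. The case of $PSL_n(\mathbb C)$ was settled by Guérin [G].

Our main results concern arbitrary irreducible subgroups of exceptional groups. Tables 1 and 2 are in Section 6.

**Theorem 1.** *Let $G$ be a simple adjoint group of exceptional type, and let $F$ be an admissible subgroup. Suppose that $G=G_2$ or $F_4$, or that $F$ is not a $\{2,3\}$-group (which forces $G=E_8$). Then $F$ is conjugate to a subgroup of a $p'$-group in Table 1. Conversely, each group in Table 1 of order prime to $p$ occurs as an admissible subgroup.*

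**Theorem 2.** *Let $G$ be a simple adjoint group of exceptional type. The largest order of an admissible subgroup is the number $m(G)$ in Table 2, and the least common multiple of these orders is the $p'$-part of $d(G)$. For $G=E_8$ and $p\ne2$, the maximum $2^{15}$ is attained only by the centralizers of the Jordan subgroups $2^5$.*

**Remarks.** (1) Theorem 1 stops short of a full classification: it does not list the admissible $\{2,3\}$-subgroups of $E_6$, $E_7$ and $E_8$. For these we prove the sharp bounds of Theorem 2.

(2) The subgroup $Sym_5<E_8$ of [LT] is no longer maximal. It lies in an admissible $Sym_6$, which comes from the subgroup $(Alt_5\times Sym_6).2$ found by Borovik [Bor].

We also find the maxima for the classical groups.

**Proposition 3.** *Let $G$ be a simple adjoint classical group, and let $m(G)$ be the largest order of an admissible subgroup. Then $m(A_r)$ is the $p'$-part of $(r+1)^2$. For the other types, $m(G)=1$ if $p=2$. If $p\ne2$, and $r_2$ denotes the $2$-part of $r$, then*
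$$m(B_r)=2^{2r},\qquad m(C_r)=2^{r+1}r_2,\qquad m(D_r)=\begin{cases}2^{2r-1}r_2&(r\text{ even}),\\ 2^{2r-2}&(r\text{ odd}).\end{cases}$$

Together these give the optimal constant in Liebeck's theorem.

**Corollary 4.** *If $G$ is semisimple of rank $r$ and $H$ is irreducible, then*
$$|C_G(H)|\le 2^{9r/4}\,|Z(G)|.$$
*For $p\ne2$, equality occurs in the adjoint groups of types $D_4$ and $D_8$.*

**Corollary 5.** *Let $G$ be simple and adjoint, and let $H$ be irreducible. Then $C_G(H)$ is soluble, unless $G=E_8$, $p\notin\{2,3,5\}$ and $C_G(H)\cong Alt_5$, $Sym_5$ or $Sym_6$. All three groups occur.*

As in [LT], we work through normal subgroups of $F$ and use traces on the Lie algebra. The centralizer of a subgroup of $F$ may now be finite, or have a normal torus. We control these cases through the projective representations of $C_G(F)$, and by exchanging the roles of $F$ and $C_G(F)$.

**Notation.** Finite groups and conjugacy classes are named as in [LT]. We write $C(\cdot)$ for $C_G(\cdot)$, and $\chi$ for the (Brauer) character of the Lie algebra $L(G)$. When $p=0$, every finite group counts as a $p'$-group. A subgroup is *$2A$-pure* if all its non-identity elements lie in the class $2A$, and similarly for other classes. For a prime $\ell\ne p$, let $\Gamma_\ell<SL_\ell$ be the Heisenberg group of order $\ell^3$ (so $\Gamma_2=Q_8$). Its image $\bar\Gamma_\ell\cong\ell^2$ in $PGL_\ell$ is self-centralizing, and its normalizer induces $SL_2(\ell)$ on it.

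## 2 Preliminaries

We use two theorems of Steinberg [St, §§8, 10] without comment. A semisimple automorphism of a simply connected semisimple group has a connected group of fixed points. A connected reductive group admitting an automorphism with finitely many fixed points is a torus.

**Proposition 2.1.** *Let $H\le G$.*

(i) *If $H$ is irreducible, then $C(H)$ is a finite $p'$-group. If also $H\le M$ with $M$ connected reductive, then $M$ is semisimple, and $H$ has irreducible image in each simple adjoint quotient of $M$.*

(ii) *Each of the following implies that $H$ is irreducible:*

- (a) *$H$ is a finite $p'$-group with finite centralizer;*
- (b) *$H$ has no trivial composition factor on $L(G)$;*
- (c) *$H$ contains a semisimple element $x$ such that $M=C(x)^0$ is semisimple, and $H$ is an $M$-irreducible subgroup of $M$.*

*Proof.* (i) The centralizer of a nontrivial torus or unipotent element lies in a proper parabolic subgroup [BT]. So does every proper parabolic subgroup of $M$. The assertions follow.

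(ii) Suppose $H$ lies in a proper parabolic subgroup $P$. In (a), $H$ lies in a Levi subgroup, so it centralizes a nontrivial torus. In (b), the centre of a Levi subgroup gives a trivial composition factor. In (c), $x$ lies in a maximal torus of $P$. This torus lies in $M$, so $P\cap M$ is a proper parabolic subgroup of $M$. ∎

**Proposition 2.2.** *Let $E$ be a finite $p'$-subgroup of $G$, and let $\ell$ be a prime.*

(i) *$C(E)^0$ is reductive, of dimension $|E|^{-1}\sum_{e\in E}\chi(e)$. In particular, if $E=Q\langle x\rangle$ is a Frobenius group with complement of prime order $q$, and $\chi(x)$ is rational, then*
$$q\dim C(E)=\dim C(Q)+(q-1)\chi(x).\tag{1}$$

(ii) *If $E$ is an $\ell$-group, so is $C(E)/C(E)^0$.*

(iii) *If $E$ is an $\ell$-group with finite centralizer, every admissible group containing $E$ is an $\ell$-group.*

*Proof.* Part (i) is standard [R].

For (ii), induction reduces us to showing that $M^\sigma/(M^\sigma)^0$ is an $\ell$-group when $M$ is connected reductive and $\sigma^\ell=1$. Cover $M$ by the product of $Z(M)^0$ and a simply connected group, with finite kernel $Z$. The fixed points on the second factor are connected. The component group of the fixed points on the torus is killed by $\ell$, and so is $H^1(\langle\sigma\rangle,Z)$. This proves (ii).

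For (iii), let $F\ge E$ be admissible. Then $H=C(F)\le C(E)$ is an $\ell$-group by (ii). Since $C(H)$ is finite, it is an $\ell$-group too, and it contains $F$. ∎

An element of an admissible subgroup is semisimple, and its centralizer lies in no proper Levi subgroup. Such elements were classified by Bonnafé [Bon].

**Proposition 2.3.** *Let $G$ be adjoint of exceptional type. Each non-identity element $x$ of an admissible subgroup lies in one of the classes below. The name of the class gives the order of $x$. It is followed by $C(x)$ and, where we need it, by $\chi(x)$.*

| $G$ | classes |
|---|---|
| $G_2$ | $2A$: $A_1A_1$, $-2$; $\quad3A$: $A_2$, $5$ |
| $F_4$ | $2A$: $B_4$, $20$; $\quad2B$: $A_1C_3$, $-4$; $\quad3A$: $A_2A_2$, $-2$; $\quad4A$: $A_1A_3$, $0$ |
| $E_6$ | $2A$: $A_1A_5$, $-2$; $\quad3A$: $A_2^3.3$, $-3$; $\quad3B$: $D_4T_2.3$, $6$; $\quad6A$: $A_1^4T_2.3$ |
| $E_7$ | $2A$: $A_1D_6$, $5$; $\quad2B$: $A_7.2$, $-7$; $\quad2C$: $E_6T_1.2$, $25$; $\quad3A$: $A_2A_5$, $-2$; $\quad4A$: $A_1A_3^2.2$, $-3$; $\quad4B$: $A_1^2D_4T_1.2$; $\quad6A$: $A_2^3T_1.2$ |
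| $E_8$ | $2A$: $A_1E_7$, $24$; $\quad2B$: $D_8$, $-8$; $\quad3A$: $A_8$, $-4$; $\quad3B$: $A_2E_6$, $5$; $\quad4A$: $A_1A_7$; $\quad4B$: $A_3D_5$; $\quad5A$: $A_4^2$, $-2$; $\quad6A$: $A_1A_2A_5$ |

In $F_4$, elements of $4A$ square to $2A$. We call $x$ *isolated* if $C(x)^0$ is semisimple; in that case $Z(C(x)^0)=\langle x\rangle$.

We often use the following consequence. If $F\le E_8$ is admissible and contains an element of class $3B$, $5A$ or $3A$, then $C(F)$ has an irreducible projective representation of degree $3$, $5$ or $9$, respectively.

The next result is in [G] for $p=0$.

**Proposition 2.4.** *The centralizer $F$ of an irreducible subgroup $H$ of $PGL_n$ is abelian, and $|F|$ divides $n^2$. If $n=\ell$ is prime and $F\ne1$, then $F$ lies in a conjugate of $\bar\Gamma_\ell$.*

*Proof.* By Schur's lemma, commutators embed $F$ in the group of linear characters of $H$. So $F$ is abelian, and a lift of any $1\ne f\in F$ is conjugate to a nontrivial scalar multiple of itself. Hence $F$ acts on the $n\times n$ matrices as a multiple of the regular representation, and $|F|$ divides $n^2$.

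Let $n=\ell$. If $|F|=\ell$, a generator has $\ell$ distinct eigenvalues. If $|F|=\ell^2$, the preimage of $F$ in $SL_\ell$ is irreducible, so it is conjugate to $\Gamma_\ell$. ∎

**Proposition 2.5.** *Let $F$ be admissible in an adjoint exceptional group, and let $x\in F$ be such that $M=C(x)$ is connected.*

(i) *If all factors of $M$ have type $A$, then $C_F(x)$ is nilpotent.*

(ii) *Suppose $x$ has prime order $\ell$ and $M=JJ'$ has two simple factors, with $J\cong SL_\ell$ and $J\cap J'=\langle x\rangle$. Then $C_F(x)/\langle x\rangle$ embeds as an admissible subgroup of the adjoint group of $J'$. Also $C_F(x)\cap J'$ is admissible in $J'$, and its index in $C_F(x)$ divides $\ell^2$.*

*Proof.* Project $C(F)$ to the factors of $M$, and apply Propositions 2.1(i) and 2.4. In (ii), Schur's lemma gives $F\cap J=\langle x\rangle$. ∎

The following is a special case of a theorem of Higman [Hi].

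**Proposition 2.6.** *Let $F$ be a $\{2,3\}$-group of order divisible by $6$, with all element orders at most $4$. Then one of the following holds:*

(a) *$F$ is a Frobenius group $P{:}R$, with $P$ an abelian $3$-group and $R$ a $2$-group;*

(b) *$Q=O_2(F)\ne1$, $F/Q\cong3$ or $Sym_3$, and elements of order $3$ act fixed-point-freely on $Q$.*

*Proof.* The group $F$ is soluble. If $O_3(F)\ne1$, a Sylow $2$-subgroup acts fixed-point-freely on it, so has a unique involution. Then $F/O_3(F)$ has a central involution, so it is a $2$-group, and (a) holds. Otherwise a Sylow $3$-subgroup acts fixed-point-freely on $Q\ne1$, so has order $3$, and (b) follows. ∎

Now let $p\ne2$, and let $V$ be a non-degenerate orthogonal or symplectic space of dimension $n$, with isometry group $I$. Let $v$ be the $2$-adic valuation, and put $a=v(n)$. A subgroup $\hat H$ of $I^0$ is irreducible exactly when
$$V=V_1\perp\dots\perp V_k$$
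with the $V_i$ irreducible and pairwise inequivalent. Assume this holds, and put $d_i=\dim V_i$. Define
$$D=C_I(\hat H)=\{\pm1\}^k,\qquad \hat F=\{g\in I:[g,\hat H]\subseteq\{\pm1\}\}.$$
Commutators identify $\hat F/D$ with a group $X$ of characters $\hat H\to\{\pm1\}$. Write $|X|=2^m$. Tensoring with $X$ permutes the modules $V_i$.

**Proposition 2.7.** *There is an index $j$ with $m\le a+v(d_j)$. Hence $k+m\le n+a$, and $k+m\le n/2+a+1$ if all $d_i$ are even.*

*Proof.* Choose an $X$-orbit whose total dimension $|X:X_j|\,d_j$ is not divisible by $2^{a+1}$, where $X_j$ is the stabilizer of $V_j$. The group $X_j$ embeds in the centralizer of $\hat H$ in $PGL(V_j)$, so $|X_j|$ divides $d_j^2$. This gives the first claim.

Now $k\le n-d_j+1$ and $v(d_j)\le d_j-1$. If all $d_i$ are even, then $k\le n/2-d_j/2+1$ and $v(d_j)\le d_j/2$. ∎

**Proposition 2.8.** *Let $p\ne2$, and let $H$ be an irreducible subgroup of the half-spin group $M=HSpin_n$, with image $\hat H/\{\pm1\}$ in $PSO_n$.*

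(i) *If $n=12$, then $|C_M(H)|\le2^9$.*

(ii) *If $n=16$, then $|C_M(H)|\le\max(2^{13},2^{k-1})$. If $|C_M(H)|=2^{15}$, then $\hat H$ is conjugate to the diagonal group $2^5$ given by the affine functions on $\mathbb F_2^4$.*

*Proof.* Let $\hat C\le\hat F$ be the preimage in $SO_n$ of $C_M(H)/Z(M)$, so that $|\hat C|=|C_M(H)|$. If all $d_i$ are even, Proposition 2.7 bounds this by $2^9$ or $2^{13}$, respectively. So assume that $d_1$ is odd.

For $d\in D\cap SO_n$, let $\psi(d)$ be the determinant character of $\hat H$ on the $(-1)$-eigenspace of $d$. In the Clifford algebra, $d$ lifts to the volume element of that space, and $\hat H$ acts on this element by $\psi(d)$. Hence $\hat C\cap D\le\ker\psi$, and
$$|\hat C|\le 2^{k-1}|X|/|\mathrm{im}\,\psi|.$$
For $1\ne\xi\in X$, the summands $V_1$ and $V_1\otimes\xi$ are distinct, and their sum has determinant $\xi$. So $X\le\mathrm{im}\,\psi$, and $|\hat C|\le2^{k-1}$.

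If $n=16$ and $|\hat C|=2^{15}$, then $k=16$ and $X=\mathrm{im}\,\psi$. The sixteen characters $V_i$ therefore form a coset of $X$. This proves (ii).

If $n=12$, we may assume $k\ge11$. Then there are $10$ or $12$ summands of dimension $1$, so $|\mathrm{im}\,\psi|\ge16$. As $X$ permutes these summands freely, $|X|\le4$. Thus $|\hat C|\le2^9$. ∎

## 3 Proof of Theorem 1

Throughout, $F$ is admissible and $H=C(F)$.

### 3.1 Some subgroups of $E_8$ and $F_4$

Let $(G,\ell)=(E_8,5)$ or $(F_4,3)$, with $p\ne\ell$. Fix a maximal torus $T$, with Weyl group $W$. The elements of $W$ of order $\ell$ with no fixed vector form one class [Car]; let $w$ be one of them. Then $|T^w|=\ell^2$, and all elements of the coset $Tw$ are $T$-conjugate. Fix $h\in Tw$.

**Lemma 3.1.** *Let $P\ne1$ be an admissible $\ell$-subgroup. Then $|P|\le\ell^3$.*

(i) *If $|P|=\ell^3$, then $C(P)\cong P$. There is one class of such subgroups of type $\ell^3$. The remainder have type $\ell^{1+2}$, and form two classes in $E_8$ and one in $F_4$. If $|P|<\ell^3$, then $P$ lies in an admissible $\ell^3$.*

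(ii) *If $|P|=\ell^2$, then up to conjugacy $P=T^w$ and $C(P)=T\langle h\rangle$. Moreover $h$ has order $\ell$.*

*Proof.* All non-identity elements of $P$ have trace $-2$, so $\dim C(P)=2\ell^3/|P|-2$. Hence $|P|\le\ell^3$.

Take $1\ne x\in Z(P)$, with $M=C(x)=SL_\ell\circ SL_\ell$. By Propositions 2.4 and 2.5, $P/\langle x\rangle$ is the graph of an isomorphism between subgroups of the groups $\bar\Gamma_\ell$ in the two factors. Both copies of $\bar\Gamma_\ell$ carry a commutator form with values in $\langle x\rangle$. An isomorphism $\alpha$ between them multiplies the form by some $\delta\in\mathbb F_\ell^*$. Let $P_\alpha$ be the preimage in $M$ of the graph of $\alpha$.

The scalar $\delta$ determines $P_\alpha$ up to $M$-conjugacy, and $P_\alpha$ is abelian exactly when $\delta=-1$. The centralizer of $P_\alpha$ is the group attached to $-\delta^{-1}\alpha$, whose scalar is $\delta^{-1}$. This group is irreducible by Proposition 2.1(ii)(c), so $P_\alpha$ is admissible. In $E_8$, a generator of $N_G(M)/M\cong4$ interchanges the two factors, and so replaces $\delta$ by $\delta^{-1}$. Finally, an isomorphism between proper subgroups extends to some $\alpha$ with $\delta=-1$. This proves (i).

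If $|P|=\ell^2$, then $P$ lies in a maximal torus of $M$, and by dimension this torus is $C(P)^0$. Call it $T$. The group $C(P)/T$ embeds in the kernel of $SL_\ell\times SL_\ell\to M$, which has order $\ell$. As $C(P)$ is irreducible, $C(P)/T$ is generated by a conjugate of $w$, and so $P=T^w$. A subgroup $\ell^3$ containing $P$ has finite centralizer, so it meets $Tw$. Thus $h^\ell=1$. ∎

By Springer's theorem on regular elements [Sp], $C_W(w)\cong\ell\times SL_2(\ell)$. The factor $SL_2(\ell)$ acts freely on the nonzero vectors of the root lattice $\Lambda$. Let $N$ be the centralizer of $h$ in $N_G(T)$. It is an extension of $T^w$ by $C_W(w)$.

**Lemma 3.2.** *Let $Y$ be a $p'$-subgroup of $N$, isomorphic to $2$, $3$ or $Q_8$ if $G=E_8$, and to $2$ if $G=F_4$. Then $T^Y\cong2^8,3^4,2^4$, respectively, in $E_8$, and $T^Y\cong2^4$ in $F_4$. We have*
$$C(T^wY)=T^Y\langle h\rangle,$$
*and both $T^wY$ and $T^Y\langle h\rangle$ are admissible. If $|Y|$ is prime, then $C(T^Y\langle h\rangle)=T^wY$.*

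*Proof.* The displayed equality follows from Lemma 3.1(ii). Let $y\in Y$ have maximal order, which is $2$, $3$ or $4$. Then $1-y$ multiplies squared lengths by $4$, $3$ or $2$, respectively. The character group of $T^y$ is $\Lambda/(1-y)\Lambda$. So $T^y$ has the stated type, and no root is trivial on it.

If $Y=Q_8$, then $T^Y$ is a nontrivial subgroup of $T^y\cong2^4$ on which $h$ acts fixed-point-freely. Hence $T^Y=T^y$. Thus $C(T^Y)^0=T$ in all cases. The two commuting groups have finite centralizers, so both are irreducible, and both are admissible.

Finally, $C(T^Y\langle h\rangle)$ lies in $N$. By Proposition 2.2(ii), its image in $W$ has prime power order. If $|Y|$ is prime, this image is $Y$, since an element of order $4$ has fewer fixed points on $T$ than $-1$ does. ∎

This defines the groups $5^2{:}3$, $5^2{:}Q_8$, $3^4{:}5$, $2^8{:}5$, $3^2{:}2$ and $2^4{:}3$ of Table 1. By Sylow's theorem in $N$, each forms one conjugacy class.

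### 3.2 The case $G=E_8$

Let $x\in F$ have order $5$. By Lemma 3.1 we may assume that $F$ is not a $5$-group. Then a Sylow $5$-subgroup $P$ has order $5$ or $25$, by Proposition 2.2(iii). Note that $F$ has no element of order $10$ or $15$.

**Lemma 3.3.** *If $O_5(F)\ne1$, then $F$ is conjugate to $5^2{:}3$ or to a subgroup of $5^2{:}Q_8$.*

*Proof.* The centralizer of $O_5(F)$ in $F$ is $P$, so $P$ is normal.

Suppose $P=T^w$. As $H\le T\langle h\rangle$ and $H\not\le T$, we may take $h\in H$. Then $F\le N$, and $F=P{:}Y$ with $Y$ isomorphic to a $5'$-subgroup of $SL_2(5)$. If $6$ divides $|Y|$, then $T^Y$ is both a $2$-group and a $3$-group. This gives $H=\langle h\rangle$, which is reducible. So $Y\cong3$, or $Y$ lies in a Sylow $2$-subgroup $Q_8$ of $N$.

Suppose $|P|=5$, so that $F\cong Dih_{10}$ or $Frob_{20}$. Put $M=C(P)$. An involution $t$ of $N_G(P)\setminus M$ induces graph automorphisms on both factors of $M$, and inverts $Z(M)$. All such involutions are $M$-conjugate, and
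$$C(P\langle t\rangle)=SO_5\times SO_5.\tag{2}$$
A square root of $t$ interchanges these two factors, so any two square roots in the same coset of $M$ are conjugate. Hence $F$ is determined up to conjugacy by its order. Since $5^2{:}Q_8$ contains $Frob_{20}$, the lemma follows. ∎

We next record a consequence of the irreducibility of $H$.

(∗) *If $H\le L\le C(x)$ and $L^0$ is reductive, then $Z(L^0)^0$ is trivial or has dimension at least $4$.*

Indeed, the preimage of $L$ in $SL_5\times SL_5$ is irreducible on both natural modules. A nontrivial normal torus has five weights on one of them, and these are permuted transitively. So its character lattice has an automorphism of order $5$.

**Lemma 3.4.** *Suppose $F$ has a minimal normal subgroup $A$ that is an elementary abelian $q$-group, with $q=2$ or $3$. Then $F$ is conjugate to a subgroup of $3^4{:}5$ or $2^8{:}5$, or $F\cong2^4{:}Dih_{10}$. There is exactly one class of admissible subgroups of the last type, and their centralizers have the same type.*

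*Proof.* The group $P$ acts fixed-point-freely on $A$, so $P=\langle x\rangle$. Let $B\le F$ be any elementary abelian $q$-group on which $\langle x\rangle$ acts irreducibly. Then $|B|=q^4$.

*Step 1: the case $\dim C(B)\le8$.* By (1), $\dim C(B)=8$ and $C(B\langle x\rangle)$ is finite. So we may take $C(B)^0=T$ and $x=h$. Then $H\le N$, and $H/(H\cap T)$ is a $q$-group.

Now $H$ has an irreducible projective representation of degree $5$. By Clifford's theorem this remains irreducible on $H\cap T$, which is therefore not cyclic. Thus $H$ contains $T^w$. The containment is proper, as $H$ is irreducible. So $H\ge T^w\langle y\rangle$ with $y$ of order $q$, and $F\le T^y\langle h\rangle$, as required.

If $q=3$, then $\dim C(B)\le(248+80\cdot5)/81=8$. So we may now assume that $q=2$ and that Step 1 applies to no $B$.

*Step 2: identifying $A$.* Let $b$ be the number of $2A$ elements in $B$, and put $L=C(B\langle x\rangle)$. Then $\dim C(B)=8+2b$ and $\dim L=2b/5$, with $b\in\{5,10,15\}$.

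Suppose $b=15$, and take $1\ne t\in B$, with $C(t)=A_1E_7$. A $2A$-pure four-group has centralizer of dimension $80$. A four-group in the factor $E_7$ containing $t$ has centralizer of dimension $72$. So $B\cap E_7=\langle t\rangle$, contrary to Proposition 2.5(ii).

Hence $L^0$ has dimension $2$ or $4$, and is not semisimple. By (∗), $b=10$ and $S=L^0$ is a torus of dimension $4$.

An $x$-invariant subgroup $2^8$ of $F$ would be the union of $17$ subgroups $B$, each with $b=10$. Its centralizer would have dimension $(248+170\cdot24-85\cdot8)/256$, which is not an integer. So there is no such subgroup, and we may take $B=A$.

The group $A=[A,x]$ lies in the derived group $J$ of the Levi subgroup $C(S)$. This is simply connected of rank at most $4$, with factors of type $A$ or $D_4$. The nontrivial weights of $A$ on a natural module fall into $x$-orbits of size $5$, so $J=SL_5$ or $Spin_8$. In the second case, $A$ would act on an $8$-dimensional module as the even sign changes of five coordinates. This is impossible, since a change of two signs lifts to an element of order $4$.

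So $J=SL_5$, and $A$ is the $2$-torsion of its diagonal torus $T_J$. Put $J'=C(J)\cong SL_5$. Then $S$ is a maximal torus of $J'$, and $C(A)^0=T_JJ'$ by dimension. It follows that
$$N_G(A)=N_J(T_J)\,J'\langle\theta\rangle,$$
where $\theta$ is an involution acting on both $J$ and $J'$ as inverse transpose. This group acts on $T_J$ as $Sym_5\times\langle-1\rangle$, with kernel $T_JJ'$.

*Step 3: the structure of $F$.* Write $x=x_1x_2$, where $x_1\in J$ induces a $5$-cycle and $x_2\in S$. As $L^0=S$, the element $x_2$ is regular in $J'$. Put $L_1=L\cap T_JJ'$. The map $g_1g_2\mapsto[g_1,x_1]$ is a homomorphism $L_1\to Z(J)$ with kernel $S$.

Since $H\le C(A)$ does not lie in the Levi subgroup $T_JJ'$, it contains an element $\tau$ inverting $T_J$. Since $H$ has an irreducible projective representation of degree $5$, it also contains an element $g_1g_2\in L_1\setminus S$. Modulo scalars, the eigenvalues of $g_1$ are the five fifth roots of unity. The stabilizer of $g_1Z(J)$ in $Sym_5\times\langle-1\rangle$ is therefore $Dih_{10}$, and it meets $Sym_5$ in a group of order $5$. The image of $F$ lies in this stabilizer.

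The kernel $F\cap T_JJ'$ is a $5'$-group centralized by $\tau$, so it equals $A\times(F\cap J')$. If $F\cap J'\ne1$, it contains a minimal normal subgroup of $F$. This is not a $3$-group, since Step 1 would then give $F\le3^4{:}5$. It is not a $2$-group, since $F$ has no $x$-invariant $2^8$. Thus $F=A\langle x\rangle$ or $A\langle x,t\rangle$, where $t\notin JJ'$ is an involution inverting $x$.

*Step 4: conjugacy and existence.* Index coordinates by $\mathbb Z/5$. In $J$, let $c$ and $s$ be the permutation matrices of $i\mapsto i+1$ and $i\mapsto-i$. Let $d=\mathrm{diag}(\zeta^i)$, where $\zeta$ is a primitive fifth root of unity. Define $c',s',d',A'$ similarly in $J'$.

After conjugating in $N_G(A)$, we may take $x_1=c$. Then $x_2^5=1$, so $x_2$ is $J'$-conjugate to both $d'$ and $c'$. In particular $A\langle x\rangle$ is unique up to conjugacy, and it lies in $2^8{:}5$.

The involution $t$ acts on $S$ as $-\pi$, for some $\pi\in Sym_5$ fixing $x_2Z(J')$. Thus $\pi^5=\pi^2=1$, and $t$ inverts $S$. Let $t'$ be a second such involution. After multiplying it by a power of $x$, we may assume that $tt'\in L_1$. As $tt'$ centralizes $S$, it lies in $S$. So $t$ and $t'$ are $S$-conjugate, and there is at most one class of groups $A\langle x,t\rangle$.

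Finally, put
$$F=\langle A,\ cd',\ s\theta\rangle,\qquad F'=\langle A',\ d^{\,j}c',\ s'\theta\rangle,$$
with $j$ chosen so that $cd'$ and $d^{\,j}c'$ commute. These are commuting groups of type $2^4{:}Dih_{10}$. The connected centralizer of $\langle A,cd'\rangle$ is the diagonal torus of $J'$, which $s\theta$ inverts. So $C(F)$ is finite, and by symmetry so is $C(F')$. Hence $F$ is admissible. Also $|C(F)|\le|C_S(s\theta)|\cdot|L:S|\le160$, so $C(F)=F'$. ∎

For the remaining case we use the Borovik group [Bor; LS, Theorem 1 and Lemma 1.5]. If $p\notin\{2,3,5\}$, then $G$ has subgroups $K_0\cong Alt_5$ and $\Sigma\cong Sym_6$ such that
$$C(K_0)=\Sigma,\qquad C(\Sigma')=K_0,$$
where $\Sigma'\cong Alt_6$ is the derived group. Both $K_0$ and $\Sigma$ are admissible, by Proposition 2.1(ii)(a).

**Lemma 3.5.** *If $F$ has no nontrivial abelian normal subgroup, then $F$ is conjugate to $K_0$ or to a subgroup of $\Sigma$.*

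*Proof.* The non-abelian simple $\{2,3,5\}$-groups are $Alt_5$, $Alt_6$ and $U_4(2)$ (see [He]; this uses the classification of finite simple groups). So $F$ contains a subgroup $K\cong Alt_5$, and $p\notin\{2,3,5\}$.

By (1) and (2), the involutions of $K$ lie in $2B$. Say that $K$ has type A or B according as its elements of order $3$ lie in $3A$ or $3B$. By Proposition 2.2(i), $\dim C(K)=0$ in type A, and $\dim C(K)=3$ in type B. In particular, $K_0$ has type A.

*Type B.* By (∗), $U=C(K)^0$ has type $A_1$. By Clifford's theorem, $U$ acts on each natural module of $C(x)=JJ'$ either trivially or as a Frobenius twist of the irreducible module $V(4)$.

The module $L(G)\downarrow JJ'$ is the sum of $L(J)$, $L(J')$ and four modules of the form $5\otimes10$. We have $\Lambda^2V(4)=V(6)\oplus V(2)$. Also, since $p=0$ or $p\ge7$, no Weyl module of highest weight $2,4,\dots,10$ has a trivial composition factor.

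If $U\le J$, it follows that $C(U)^0=J'$. Then $K\le J'$, so $K$ centralizes $J$, which is absurd. The same applies if $U\le J'$. So $U$ is nontrivial on both natural modules, and then it has no trivial composition factor on $L(G)$. (For distinct twists, use Steinberg's tensor product theorem.) Thus $U$ is irreducible.

By [LT, Theorem 1], the subgroups $K$ of type B therefore form one class. The group $U$ is self-normalizing in the subgroup (2), so $C(K)=U\cong PGL_2$.

*Type A.* Here $K$ is irreducible, so $H$ is finite and admissible. It has irreducible projective representations of degrees $5$ and $9$, so $45$ divides $|H|$. If $H$ had a nontrivial abelian normal subgroup, Lemmas 3.3 and 3.4 would give $H=3^4{:}5$, whose centralizer is soluble. Hence $H$ contains some $K'\cong Alt_5$.

This subgroup centralizes a $3A$ element, and has no irreducible projective representation of degree $9$. So it is reducible, and has type B. Then $K\le C(K')\cong PGL_2$, which has one class of subgroups $Alt_5$. Therefore the admissible subgroups of type A form one class, and we may take $K=K_0$. (This uniqueness also follows from Lusztig's theorem [Lu].)

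Now $H$ is an insoluble subgroup of $\Sigma$ of order divisible by $9$. So $H\ge\Sigma'$, and $F=K_0$.

*Conclusion in type B.* We have $H\le U$, and $H$ is irreducible on $V(4)$. If $H$ is infinite, then $H=U$. If $H$ is finite, then $F$ is irreducible, so $H$ is a $p'$-group and $H\cong Alt_5$. By the previous paragraphs, the subgroups $Alt_5$ of $U$ are conjugate to $K_0$. So $F$ lies in a conjugate of $C(K_0)=\Sigma$. ∎

This proves Theorem 1 for $E_8$.

### 3.3 The case $G=F_4$

By Lemma 3.1 we may assume that $|F|$ is even, so $p\ne2$.

Let $\mathcal C\le\mathbb F_2^9$ be a code whose words have even weight, with no word of weight $2$. Regard it as a diagonal subgroup of $SO_9$, and call its preimage $\hat{\mathcal C}$ in $B_4=Spin_9$ a *code group*. (For codes and spin groups, see [W].) The nine words of weight $1$ lie in distinct cosets of $\mathcal C$, so $|\hat{\mathcal C}|\le32$. The extended Hamming code gives equality.

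**Lemma 3.6.** *Code groups are admissible, and every admissible $2$-subgroup lies in a conjugate of one.*

*Proof.* Let $\mathcal C'$ consist of the even words orthogonal to $\mathcal C$. Its preimage in $B_4$ centralizes $\hat{\mathcal C}$. Since $\mathcal C$ has no word of weight $2$, the nine coordinates are distinct characters of $\mathcal C'$. So this preimage is irreducible, by Proposition 2.1(ii)(c).

Conversely, let $F$ be a $2$-group, with central involution $z$. If $z\in2A$, then $F/\langle z\rangle$ centralizes an irreducible subgroup of $SO_9$, so it is diagonal. A word of weight $2$ would lift to an element with centralizer $B_3T_1$. Hence $F$ is a code group.

Suppose $Z(F)$ contains no $2A$ element, so that $C(z)=A_1C_3$. The group $F\cap C_3$ is elementary abelian. Its elements whose $(-1)$-eigenspace has dimension $0$ or $4$ form a subgroup of index $2$. This subgroup is $2A$-pure and normal in $F$, so it is trivial. Thus $F\cap C_3=\langle z\rangle$, and $F/\langle z\rangle$ embeds in $2^2$.

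As $z$ is not a square in $F$, the group $F$ is elementary abelian. Its projection to $Sp_6$ is therefore a subgroup of a group $Q_8$ with centre $\pm1$, and so it stabilizes a non-degenerate $2$-space. Hence $F$ centralizes a $2A$ involution $u$. The elementary abelian group $\langle F,u\rangle\le C(u)$ is a code group. ∎

**Lemma 3.7.** *If $6$ divides $|F|$, then $F$ is conjugate to a subgroup of $3^2{:}2$, $2^4{:}3$, or the subgroup $Sym_4$ of [LT].*

*Proof.* We apply Proposition 2.6.

In case (a), $|P|\le9$ by Proposition 2.2(iii). If $|P|=9$, then as in Lemma 3.3 we have $F=T^w{:}Y$ with $Y\le Q_8$. The involution of $Y$ inverts $T$, so it has trace $-4$ and is not a square in $F$. Hence $F=3^2{:}2$. If $|P|=3$, the involutions in $N_G(P)\setminus C(P)$ are all conjugate, since they induce graph automorphisms on both factors. So $F\cong Sym_3$ lies in a conjugate of $3^2{:}2$.

In case (b), let $x\in F$ have order $3$. Since $|Q|\le32$, we have $Q\cong2^2$, $2^4$ or $4^2$. In the last case $\dim C(Q)=7$. This is impossible, because $Q$ lies in a maximal torus, which forces this dimension to be even. So $Q$ is elementary abelian. It has at most three $2A$ elements, as a code contains at most one word of weight $8$, and words of weight $4$ lift to $2B$.

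Suppose $Q$ is $2A$-pure. Then $C(Q)=D_4$, and $x$ induces triality on it. By (1), $C(Q\langle x\rangle)=A_2$. If $F\ne Q\langle x\rangle$, then $C(F)$ is the fixed point group of an involution acting on $A_2$. So in all cases $C(F)$ contains $SO_3$. This acts as $V(4)\oplus V(2)$ on the three $8$-dimensional $D_4$-modules, and has no trivial composition factor on $L(G)$. Thus $C(F)^0$ is irreducible, and [LT, Theorem 1] applies.

Otherwise $F=Q\langle x\rangle$. For if $F/Q\cong Sym_3$, then $Q$ is a direct sum of natural $Sym_3$-modules. One of them is $2B$-pure, and it gives a subgroup $Sym_4$ in which a $2B$ element is a square.

It remains to find a maximal torus containing $Q$ on which $x$ acts with finitely many fixed points, for then $F\le2^4{:}3$. If $|Q|=16$, then $\dim C(Q)\le4$, and by (1) the group $C(Q)^0$ is such a torus.

If $|Q|=4$, then $\dim C(Q)=10$ and $\dim C(F)=2$. So $C(Q)^0$ is $A_2T_2$ or $A_1^3T_1$. On the latter, the fixed points of $x$ would have dimension at least $4$. On $A_2T_2$, the element $x$ has finitely many fixed points on $T_2$, and acts on $A_2$ as a regular element of order $3$. Such an element is conjugate to a permutation matrix, and this gives the required torus. ∎

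### 3.4 The case $G=G_2$

An element of order $3$ in $F$ generates its own centralizer in $F$, by Schur's lemma in $SL_3$. If $F$ is a nontrivial $2$-group, it is elementary abelian and lies in $A_1A_1=SO_4$. So it lies in the diagonal subgroup $2^3$, which is self-centralizing in $G$ and hence admissible.

Otherwise apply Proposition 2.6. In case (b) we would have $Q=2^2$ and $\dim C(Q)=2$, whereas (1) gives $\dim C(Q\langle x\rangle)=4$. So $F\cong Sym_3$. Its involutions induce graph automorphisms of $SL_3$, so there is one class, namely that of [LT].

This completes the proof of Theorem 1.

## 4 Proof of Theorem 2

For $G_2$ and $F_4$, the result follows from Theorem 1. For the other groups, keep $F$ and $H$ as before, and let $S$ and $P$ be Sylow $2$- and $3$-subgroups of $F$.

When $G=E_6$ or $E_7$, let $Z$ be the centre of the simply connected cover. Commutators in the cover define a homomorphism $F\to\mathrm{Hom}(H,Z)$. Let $F_0$ be its kernel. Then $F/F_0$ is an elementary abelian $3$-group in $E_6$, and an elementary abelian $2$-group in $E_7$. For $x\in F_0$ we have $H\le C(x)^0$, so $x$ is isolated. In particular $F_0$ has no element of order $6$.

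We also use Blichfeldt's observation. If $\chi$ takes only the integer values $t_1,\dots,t_s$ on the non-identity elements of a finite $p'$-subgroup $E$, then $|E|$ divides $\prod_i(\dim G-t_i)$. To see this, average $\prod_i(\chi-t_i)$ over $E$.

### 4.1 The case $G=E_6$

By Propositions 2.4 and 2.5, $|C_F(t)|$ divides $72$ for each involution $t\in F$. Hence $|S|\le8$. Also $|P|$ divides $(78+3)(78-6)$, so $|P|\le3^6$.

**Lemma 4.1.** *Let $E$ be an admissible subgroup consisting of isolated elements. Then either $|E|\le18$, or $|E|=27$ and $C(E)$ is finite.*

*Proof.* For a $3$-subgroup $R$ of $E$, we have $\dim C(R)=81/|R|-3$. This settles the case of $3$-groups, and $2$-groups have order at most $8$.

Otherwise apply Proposition 2.6, noting that $E$ has no element of order $4$. In case (a), $E=R{:}2$, and (1) gives $|R|\le9$. In case (b), $E\cong Alt_4$. ∎

Suppose $|F|$ is even. Then $|F_0|\le18$, and $F=F_0N_F(S)$ by the Frattini argument. The $3$-part of $|N_F(S)|$ is at most $|\mathrm{Aut}\,S|_3\,|C_F(S)|_3\le3\cdot9$. So $|F|\le486$. Thus $|F|\le3^6$ in all cases.

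### 4.2 The case $G=E_7$

Here $\dim C(P)=135/|P|-2$, so $|P|\le27$.

**Lemma 4.2.** *We have $|S|\le2^{11}$.*

*Proof.* If $S\cap F_0=1$, then $S$ is elementary abelian, and $|S|$ divides $(133-5)(133+7)(133-25)$. The $2$-part of this number is $2^{11}$.

Otherwise choose an involution $z\in Z(S)\cap F_0$, so that $H\le C(z)^0$. If $z\in2B$, then $|S|\le2\cdot2\cdot64$, by Proposition 2.4. If $z\in2A$, then $C(z)=SL_2\circ HSpin_{12}$, and Propositions 2.5(ii) and 2.8(i) give $|S|\le4\cdot2^9$. ∎

**Lemma 4.3.** *If $3$ divides $|F|$, then $|F|<2^{11}$.*

*Proof.* Let $x\in P$ have order $3$. By Propositions 2.4 and 2.5, $|C_F(x)|_2\le4$.

Suppose $P$ is normal in $F$. Then $S/C_S(P)$ embeds in $GL_3(3)$. A Sylow $2$-subgroup of $GL_3(3)$ has order $32$ and exponent $8$, while $S$ has exponent at most $4$. So $|F|\le27\cdot4\cdot16=1728$.

Otherwise $F_0$ is as in Proposition 2.6(b). Put $Q=O_2(F_0)$. Then $|P|=3$, and $|Q|$ is a power of $4$. Also $F=QN_F(P)$, with $|N_F(P)|\le24$. It suffices to show that $|Q|<256$, so suppose otherwise.

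By (1), $\dim C(Q)\ge4$. Let $s$ be the number of non-identity elements of $Q$ outside $2A$. They are isolated, so have trace at most $-3$. Therefore
$$4|Q|\le128+5|Q|-8s,$$
which gives $s<|Q|/4$.

In the simply connected cover, $2A$ elements lift to involutions, and $2B$ elements lift to elements of order $4$. So more than three quarters of the elements in the preimage of $Q$ have square $1$. Such a group is elementary abelian. Hence $s=0$, and $\dim C(Q)=5+128/|Q|$ is not an integer, a contradiction. ∎

### 4.3 The case $G=E_8$

By Lemma 3.1, $|F|_5\le5^3$.

**Lemma 4.4.** *We have $|S|\le2^{15}$. If $|S|\ge2^{14}$, then $F=S$. There is at most one class of admissible subgroups of order $2^{15}$ that are $2$-groups.*

*Proof.* Let $z$ be a central involution of $S$. If $z\in2A$, then $|S|\le2^{12}$, by Proposition 2.5(ii) and Lemma 4.2. If $z\in2B$, then $C(z)=HSpin_{16}$, and Proposition 2.8(ii) gives the bound.

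If $|S|\ge2^{14}$, then $k\ge15$ in that proposition, so $\hat H\le O_2\times O_1^{14}$. Thus $H$ has a normal subgroup of $2$-power index lying in a $1$-dimensional torus. By Clifford's theorem, $H$ has no irreducible projective representation of degree $3$, $5$ or $9$. Hence $F=S$.

If $|F|=2^{15}$, then $H$ contains $z$ and is determined up to conjugacy by Proposition 2.8(ii). So the same holds for $F=C(H)$. ∎

**Lemma 4.5.** *Let $x\in F$ have order $3$. Then $|C_F(x)|$ divides $2^3\cdot3^6$, and $|C_F(x)|\le486$ unless $F$ is a $3$-group. In particular, $|P|\le3^6$.*

*Proof.* If $x\in3A$, then $|C_F(x)|$ divides $3^5$, by Proposition 2.4. Let $x\in3B$, with $C(x)=A_2E_6$. By Proposition 2.5(ii), the group $F\cap E_6$ has index dividing $9$ in $C_F(x)$, and is admissible in the simply connected group $E_6$. So Lemma 4.1 applies to its image modulo $\langle x\rangle$.

This gives the divisibility. It also gives $|C_F(x)|\le9\cdot3\cdot18$, unless $|C_F(x)|=3^6$. In that case $F\cap E_6$ has finite centralizer in $E_6$, and $C_F(x)$ projects onto $\bar\Gamma_3$ in $PGL_3$. So $C_F(x)$ has finite centralizer in $G$, and Proposition 2.2(iii) applies. ∎

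**Lemma 4.6.** *If $F$ is not a $2$-group, then $|F|<2^{15}$.*

*Proof.* By Theorem 1 and Lemma 4.5, we may assume that $F$ is a $\{2,3\}$-group of order divisible by $6$. Then $F$ is soluble, and $|P|\le3^5$.

Suppose $F$ has a minimal normal $3$-subgroup $A$. If $|A|=3^5$, then the $2$-group $F/A$ acts irreducibly on $\mathbb F_3^5$, which is impossible. So $|A|\le81$. Choose $1\ne x\in A\cap Z(P)$. The size of its conjugacy class is a power of $2$, hence at most $64$. Thus $|F|\le64\cdot486<2^{15}$.

Now suppose $O_3(F)=1$, so that $Q=O_2(F)$ contains its centralizer in $F$. If $|P|=3$, then $|F|\le3\cdot2^{13}$ by Lemma 4.4.

Otherwise let $B\le P$ be any subgroup of order $9$. For $1\ne y\in B$, the group $C_Q(y)$ has order at most $8$, by Lemma 4.5. It is elementary abelian, as $F$ has no element of order $12$. These groups generate $Q$.

Suppose $t\in C_Q(B)$ is an involution. For each such $y$, the group $C_F(ty)$ contains $B$ and $C_Q(y)$, and is nilpotent by Proposition 2.5(i). Then $B$ centralizes $Q$, a contradiction. Hence $C_Q(B)=1$.

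It follows that $B/\langle y\rangle$ acts fixed-point-freely on $C_Q(y)$, so $|C_Q(y)|\le4$. By coprime action,
$$|Q|=\prod_{1\ne\langle y\rangle<B}|C_Q(y)|\le2^8.$$

An elementary abelian $3$-group acting on a nontrivial $2$-group has a subgroup of index at most $3$ with nontrivial fixed points. Since no subgroup of order $9$ has fixed points on $Q$, the group $P$ contains no $3^3$. So $P\cong3^2$ or $3^{1+2}$. In the second case, the same remark applied to $P/Z(P)$ gives $C_Q(Z(P))=1$, whence $|Q|\le2^6$.

Finally, $S/Q$ acts faithfully on the Frattini quotient of $O_3(F/Q)$. So it is a subgroup of $GL_2(3)$ of exponent at most $4$, and has order at most $8$. Thus
$$|F|\le\max(2^8\cdot9\cdot8,\ 2^6\cdot27\cdot8)<2^{15}.\qquad∎$$

All the upper bounds in Table 2 are now proved. For $p=2$ and $p=3$, they follow from the bounds on Sylow subgroups together with Table 1.

### 4.4 The bounds are attained

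It remains to realize each prime power in $d(G)$, for primes $\ell\ne p$. For $E_8$, Lemma 3.1 gives $5^3$. The Jordan subgroup $2^5<E_8$ has centralizer $2^{5+10}$ [A, CLSS], so it is irreducible, and this gives $2^{15}$.

By the tables of [LT], there are subgroups $M=C(Z(M))^0$ with
$$(G,M,|Z(M)|)=(E_6,A_2^3,3),\quad(E_7,A_1^7,8),\quad(E_8,A_2^4,9).$$
Write $M=(SL_\ell)^k/\mathcal K$, with $\mathcal K\le\mathbb F_\ell^k$. Let $H$ be generated by $Z(M)$ and the diagonal copy of $\Gamma_\ell$. Then $C(H)$ is finite, so $H$ is irreducible.

An element of $(\Gamma_\ell)^k$ centralizes $H$ in $M$ exactly when its image in $(\bar\Gamma_\ell)^k$ lies in $\mathcal K\otimes\bar\Gamma_\ell$. So $|C_M(H)|=|Z(M)|\,|\mathcal K|^2$, which equals $3^5$, $2^{11}$ and $3^6$, respectively.

In $E_6$, the group $C(Z(M))=M.3$ contains an element inducing an automorphism of order $3$ that permutes the factors. Use this element to identify the factors. It then centralizes $H$, and $|C(H)|=3^6$.

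Finally, let $(G,\ell)=(E_6,2)$ or $(E_7,3)$, and take $x$ of order $\ell$ with $C(x)=A_{\ell-1}A_5$. The second factor contains the image of $\Gamma_\ell\otimes SL_{6/\ell}$. Let $H$ be generated by $x$, by $1\otimes SL_{6/\ell}$, and by a diagonal subgroup of $\Gamma_\ell\times(\Gamma_\ell\otimes1)$. It is irreducible by Proposition 2.1(ii)(c). Its centralizer in the extraspecial group $\Gamma_\ell\circ\Gamma_\ell$ has order $\ell^3$.

This completes the proof of Theorem 2.

## 5 Proof of Proposition 3 and the corollaries

*Proof of Proposition 3.* For $PGL_n$, the upper bound comes from Propositions 2.1(i) and 2.4. Let $n'$ be the $p'$-part of $n$. The bound is attained by the tensor product of a Heisenberg group of degree $n'$ with $SL_{n/n'}$.

For the other types with $p=2$, a nontrivial element of odd order has a totally singular eigenspace. So its centralizer is reducible, and $m(G)=1$.

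Now let $p\ne2$, and use the notation of Proposition 2.7, with $F$ the centralizer in $G$ of the image of $\hat H$.

For $B_r$, we have $|F|=2^{k-1}\le2^{2r}$. Equality holds when $\hat H$ is the full diagonal group.

For $C_r$, all $d_i$ are even, so $|F|=2^{k+m-1}\le2^{r+a}=2^{r+1}r_2$. For equality, write $V=V_0\otimes R\otimes U$, with factors of dimensions $2$, $r_2$ and $r/r_2$. Let $\hat H$ be generated by $Q_8$ on $V_0$, an elementary abelian group acting on $R$ as its regular representation, and the diagonal sign changes on $U$. Then $k=r$ and $2^m=4r_2$.

For $D_r$, put $n=2r\ge8$. If all $d_i$ are even, then $|F|\le2^{n/2+a}$, which is within the stated bound. If some $d_i$ is odd, then $\hat F\not\le SO_n$, so
$$|F|=2^{k+m-2}\le2^{n+a-2}.$$
For even $r$, this is the stated bound. It is attained on $V=R\otimes U$, with $\dim R=2^a$ and with $\hat H$ acting on $R$ and $U$ as above. Here $\hat H\le SO_n$ because $a\ge2$.

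For odd $r$ we have $a=1$, and we must exclude $k+m=n+1$. By the proof of Proposition 2.7, equality leaves two possibilities.

- All $d_i=1$ and $m=1$. Then $X=\langle\xi\rangle$ pairs off the summands, so $\det V=\xi^r\ne1$.
- One summand $V_j$ has dimension $2$, the others have dimension $1$, and $m=2$. Each regular orbit of $X\cong2^2$ has trivial determinant. So $\det V=\det V_j$, which is nontrivial because $V_j$ is irreducible.

Both contradict $\hat H\le SO_n$. Hence $|F|\le2^{2r-2}$, and the full diagonal group gives equality. ∎

*Proof of Corollary 4.* The group $C_G(H)/Z(G)$ embeds in a product of admissible subgroups of the simple adjoint quotients of $G$. So it suffices to treat simple adjoint groups. By Theorem 2 and Proposition 3, $m(G)\le4^r$ except in type $D_r$ with $4\mid r$. In that case
$$\log_2m(G)\le2r-1+\log_2r\le9r/4,$$
with equality for $r=4$ and $r=8$ when $p\ne2$. ∎

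*Proof of Corollary 5.* In the classical groups, $C_G(H)$ is abelian or a $2$-group, and $\{2,3\}$-groups are soluble. So by Theorem 1, an insoluble centralizer lies in $E_8$, and is conjugate to $K_0$ or to a subgroup of $\Sigma$.

In the second case it contains a subgroup $K$ of type B. Then $H\le C(K)=U$, so $C(H)$ contains $C(U)$, which is $Sym_5$ by [LS, Lemma 1.5]. Hence $C(H)\cong Sym_5$ or $Sym_6$. The choices $H=\Sigma$, $U$ and $K_0$ give the three groups. ∎

## 6 Tables of results

In Table 1, each line is one conjugacy class unless stated otherwise. A line occurs when $p$ does not divide $|F|$.

**Table 1.** The admissible subgroups of Theorem 1.

| $G$ | $F$ | $C_G(F)$ |
|---|---|---|
| $E_8$ | $5^3$ | $5^3$ |
| | $5^{1+2}$ (two classes) | $5^{1+2}$ |
| | $5^2{:}3$ | $3^4{:}5$ |
| | $3^4{:}5$ | $5^2{:}3$ |
| | $5^2{:}Q_8$ | $2^4{:}5$ |
| | $2^8{:}5$ | $5^2{:}2$ |
| | $2^4{:}Dih_{10}$ | $2^4{:}Dih_{10}$ |
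| | $Alt_5$ (the group $K_0$) | $Sym_6$ |
| | $Sym_6$ | $Alt_5$ |
| $F_4$ | the code groups $\hat{\mathcal C}$ of §3.3 | a subgroup of $B_4$ |
| | $3^3$ | $3^3$ |
| | $3^{1+2}$ | $3^{1+2}$ |
| | $3^2{:}2$ | $2^4{:}3$ |
| | $2^4{:}3$ | $3^2{:}2$ |
| | $Sym_4$ | $A_1$ |
| $G_2$ | $2^3$ | $2^3$ |
| | $Sym_3$ | $A_1$ |
| | $3$ (needed only if $p=2$) | $A_2$ |

**Table 2.** Orders of admissible subgroups of the adjoint exceptional groups.

| $G$ | $d(G)$ | $m(G)$, $p\ne2,3$ | $m(G)$, $p=3$ | $m(G)$, $p=2$ |
|---|---|---|---|---|
| $E_8$ | $2^{15}\cdot3^6\cdot5^3$ | $2^{15}$ | $2^{15}$ | $3^6$ |
| $E_7$ | $2^{11}\cdot3^3$ | $2^{11}$ | $2^{11}$ | $27$ |
| $E_6$ | $2^3\cdot3^6$ | $3^6$ | $8$ | $3^6$ |
| $F_4$ | $2^5\cdot3^3$ | $48$ | $32$ | $27$ |
| $G_2$ | $2^3\cdot3$ | $8$ | $8$ | $3$ |
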